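\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\newtheorem*{Question*}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\scp[1]{\langle #1\rangle}
\DeclareMathOperator\ml{mlt}
\DeclareMathOperator\gcr{gcr}
\DeclareMathOperator\tr{tr}

\begin{document}
\title[The Largest Gap Between Threshold and Completion Rank]{The Largest Gap Between Maximum Likelihood Threshold and Generic Completion Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman and Sinn showed that the generic completion rank of a complete bipartite graph can be quadratic in its maximum likelihood threshold. We prove that complete bipartite graphs are extremal among all graphs: for all sufficiently large $k$, the largest generic completion rank of a graph with maximum likelihood threshold $k$ is exactly $\lfloor k(k+1)/4\rfloor$. For every $k$, this formula is correct up to an error linear in $k$. We also show that a large gap is always caused by a small dense subgraph. In particular, the two invariants agree up to a constant factor on graphs without $4$-cycles.
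\end{abstract}

\maketitle

\section*{Introduction}
Gaussian graphical models are often fitted to data with far fewer observations than variables. The \emph{maximum likelihood threshold} $\ml(G)$ is the number of observations needed for the maximum likelihood estimator in the model of a graph $G$ to exist almost surely. Its study goes back to Dempster \cite{Dem} and Buhl \cite{Buhl}. No efficient way to compute it is known. Uhler \cite{Uhl} bounded it from above by the \emph{generic completion rank} $\gcr(G)$, which can be computed by linear algebra and which Gross and Sullivant \cite{GS} expressed in terms of rigidity matroids. It is therefore natural to ask how much is lost in this relaxation. See \cite{Ber} for a recent survey.

Blekherman and Sinn \cite{BS} found the first graphs with $\ml(G)<\gcr(G)$. They computed both invariants for complete bipartite graphs, and asked whether $\gcr(G)$ is bounded by a function of $\ml(G)$. In this paper, we determine the best such function at all large arguments. It is the one given by their examples. We first recall what is known and then state our results.

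\vspace{1em}
\noindent\textbf{Main Results.} Let $G=(V,E)$ be a simple graph. A $G$-partial matrix is a symmetric matrix of which only the diagonal and the entries indexed by edges are specified. The number $\gcr(G)$ is the least $r$ such that a generic $G$-partial matrix has a complex completion of rank at most $r$. The number $\ml(G)$ is the least $r$ such that almost every positive semidefinite matrix of rank $r$ has the same $G$-partial matrix as some positive definite matrix. We put
\[
F(k)=\sup\{\gcr(G)\colon \ml(G)\le k\}.
\]

For $m\ge3$, Blekherman and Sinn \cite[Theorems 2.1 and 2.7]{BS} proved that
\begin{equation}\label{eq:BS}
\gcr(K_{m,m})=m,\qquad \ml(K_{m,m})=\min\Bigl\{j\colon \tbinom{j+1}{2}\ge 2m\Bigr\}.
\end{equation}
Hence $F(k)\ge\lfloor k(k+1)/4\rfloor$ for $k\ge3$. Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran \cite{BDG} showed that $F(k)=k$ for $k\le3$, and that globally rigid subgraphs give lower bounds on $\ml(G)$.

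The finiteness of $F$ follows from later work. Vill\'anyi \cite{Vil} proved that $d(d+1)$-connected graphs are globally rigid in $\R^d$. By an argument of Garamv\"olgyi and Jord\'an \cite{GJ}, dense graphs therefore have globally rigid subgraphs; see \cite[Section 6.1]{Vil}. Combining \cite{BDG} and \cite{Vil} with Mader's theorem on highly connected subgraphs \cite{Mad} gives
\[
F(k)\le 4k(k-1)\qquad (k\ge 2).
\]
Refinements of Mader's theorem lower the constant $4$. However, an argument that passes through a $k(k-1)$-connected subgraph cannot lower it below $1$, and Vill\'anyi's connectivity bound is optimal. We know of no other upper bound on $F$. Our main theorem closes the gap.

\begin{Thm*}[Theorem~\ref{thm:main}]
For every $k\ge 3$,
\[
\Bigl\lfloor \frac{k(k+1)}4\Bigr\rfloor\le F(k)\le \Bigl\lfloor \frac{k(k+1)}4\Bigr\rfloor+96(k+1).
\]
For $k\ge10^7$, we have $F(k)=\lfloor k(k+1)/4\rfloor$.
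\end{Thm*}

In other words, the formula \eqref{eq:BS} extends to a sharp lower bound for all graphs.

\begin{Cor*}[Corollary~\ref{cor:extremal}]
If $\gcr(G)=m\ge10^{14}$, then $\ml(G)\ge\ml(K_{m,m})$.
\end{Cor*}

The proof also explains where a large gap comes from.

\begin{Thm*}[Theorem~\ref{thm:dense} and Corollary~\ref{cor:c4}]
Let $k=\ml(G)$. Either $\gcr(G)\le96(k+1)$, or $G$ has a subgraph with at most $\binom{k+1}2$ vertices and minimum degree at least $\gcr(G)/2$. In particular, every graph without $4$-cycles satisfies
\[
\ml(G)\le\gcr(G)\le96(\ml(G)+1).
\]
\end{Thm*}

The main tool is Theorem~\ref{thm:block}. It says that a graph which is $16\ell$-connected, and all of whose edges are stressed in dimension $2\ell$, has no more motions in dimension $\ell$ than a complete bipartite graph. The point is that both hypotheses are linear in $\ell$. Its proof uses Vill\'anyi's idea of estimating ranks along a random vertex ordering \cite{Vil}. We apply this idea to the shared stress kernel of Gortler, Healy and Thurston \cite{GHT}, and we add a lemma on the growth of this kernel with the dimension. The motions we use are those of Singer and Cucuringu \cite{SC}. Our blocks are modelled on the motions of complete bipartite frameworks \cite{BR} and on bipartite rigidity \cite{KNN}. Connectivity conditions for bipartite rigidity are given in \cite{GJJV}, and other comparisons between consecutive dimensions in \cite{GJJ}.

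We have not optimized the constants. For small $k$ the bound $4k(k-1)$ is better than ours, and we do not determine $F(k)$ for $4\le k<10^7$.

\begin{Question*}
Is $F(k)=\lfloor k(k+1)/4\rfloor$ for all $k\ge3$? In particular, is $F(4)=5$?
\end{Question*}

\section{Stresses and blocks}
We write $\Gamma(v)$ for the set of neighbors of a vertex $v$, and $|H|$ for the number of vertices of a graph $H$. Let $L_G$ be the space of real symmetric $V\times V$ matrices whose off-diagonal entries vanish outside $E$. A \emph{configuration} $p$ in $\R^d$ is a $V\times d$ matrix, whose rows we regard as vectors $p_v\in\R^d$. It is \emph{generic} if its entries are algebraically independent over $\Q$. A \emph{stress} of $p$ is a matrix $\Omega\in L_G$ with $\Omega p=0$. We need two known results.

\begin{Prop}\label{prop:known}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\gcr(G)>r$ if and only if a generic configuration in $\R^r$ has a nonzero stress. In this case, the vertices indexing the nonzero rows of such a stress induce a subgraph of minimum degree at least $r$.
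\item[(b)] Let $k\ge2$, let $H$ be a subgraph of $G$ with $|H|\ge k+1$, and let $p$ be a generic configuration of $H$ in $\R^k$. If the common kernel of all stresses of $p$ on $H$ is the column space of $p$, then $H$ is globally rigid in $\R^{k-1}$ and $\ml(G)>k$.
\end{enumerate}
\end{Prop}

\begin{proof}
The first claim in (a) is \cite[Proposition 1.2]{BS}. The second holds because a nonzero row is a linear dependency among the $p_v$, and so has at least $r+1$ nonzero entries.

For (b), divide each $p_v$ by its last coordinate. This identifies our stresses, up to diagonal congruence, with the equilibrium stress matrices of a generic framework in $\R^{k-1}$. By \cite{GHT}, a graph with at least $d+2$ vertices is globally rigid in $\R^d$ if and only if the common kernel of these matrices has dimension $d+1$ at a generic framework. By \cite{BDG}, which builds on \cite{CGT}, a graph containing such a subgraph has maximum likelihood threshold at least $d+2$. Take $d=k-1$.
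\end{proof}

In the rest of this section, we ignore the diagonal. A stress is \emph{hollow} if its diagonal is zero. A \emph{motion} of $p$ is a configuration $q$ in $\R^d$ with
\[
\scp{p_u,q_v}+\scp{q_u,p_v}=0\qquad\text{for all }uv\in E.
\]
The linear dependencies among these equations are the hollow stresses. So for generic $p$, the space of motions has dimension
\begin{equation}\label{eq:dof}
f_d(G)=d|V|-|E|+\dim\{\text{hollow stresses of }p\}.
\end{equation}
An edge is \emph{stressed in dimension $d$} if some hollow stress of a generic configuration in $\R^d$ is nonzero on it. Forgetting coordinates shows that it is then stressed in all lower dimensions.

Let $K(p)\subset\R^V$ be the common kernel of the hollow stresses of $p$. For generic $p$ and $X\subset V$, put $\rho_d(X)=\dim K(p)|_X$. This is the rank function of a matroid on $V$. Since $K(p)$ contains the columns of $p$, any $d$ vertices are independent in it. None of these notions depends on the choice of the generic configuration. Near a generic $p$, the spaces of hollow stresses and the spaces $K(\,\cdot\,)$ are kernels of smoothly varying matrices of constant rank, so they form smooth vector bundles.

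\begin{Lem}\label{lem:basic}
Let $p$ be a generic configuration in $\R^d$.
\begin{enumerate}
\item[(a)] The columns of every motion of $p$ lie in $K(p)$.
\item[(b)] Order $V$ linearly, and let $\Gamma^-(v)$ be the set of neighbors preceding $v$. Then
\[
0\le f_d(G)\le\sum_{v\in V}\bigl(d-\rho_d(\Gamma^-(v))\bigr).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) is a standard differentiation argument. Let $q$ be a motion, $\Omega$ a hollow stress, and $z$ any configuration. Extend $\Omega$ to a smooth family of hollow stresses of $p+tz$. Its derivative $\Omega'$ at $t=0$ satisfies $\Omega'p+\Omega z=0$. Since $\Omega'$ is supported on the edges, $\tr(q^t\Omega'p)=0$. Thus $\tr(q^t\Omega z)=0$ for all $z$, which gives $\Omega q=0$.

For (b), consider the hollow stresses supported on $v$ and its predecessors. Row $v$ of such a stress is supported on $\Gamma^-(v)$ and annihilates $K(p)$. So these rows form a space of dimension at most $|\Gamma^-(v)|-\rho_d(\Gamma^-(v))$. If row $v$ vanishes, the stress is supported on the predecessors of $v$. Summing over $v$, the hollow stresses form a space of dimension at most $|E|-\sum_v\rho_d(\Gamma^-(v))$. Now use \eqref{eq:dof}.
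\end{proof}

The next lemma turns a small excess in the rank of a neighborhood into a large one.

\begin{Lem}\label{lem:growth}
Let $X=\Gamma(v)$, and suppose that every edge at $v$ is stressed in dimension $d+1$. If $\rho_d(X)>d$, then $\rho_{d+1}(X)\ge\rho_d(X)+2$.
\end{Lem}

\begin{proof}
Let $p$ be generic in $\R^d$ and put $\Lambda=K(p)|_X$. For $y\in\R^V$, write $\bar y$ for the class of $y|_X$ in $\R^X/\Lambda$. Row $v$ of a hollow stress annihilates $\Lambda$. So the hypothesis gives $\bar e_u\ne0$ for every $u\in X$, where $e_u$ is the standard basis vector. In the same way, it gives $\rho_{d+1}(X)<|X|$.

Suppose that $\rho_{d+1}(X)\le\rho_d(X)+1$. Let $y$ be a vector for which the configuration $(p,y)$ in $\R^{d+1}$ is generic. Then $\bar y\neq0$, and $K(p,y)$ contains both $K(p)$ and $y$. Hence
\begin{equation}\label{eq:tight}
K(p,y)|_X=\Lambda+\R\,y|_X,\qquad \dim\R^X/\Lambda\ge2 .
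\end{equation}

Fix $x\in K(p)$, and choose a smooth local section $\tilde p\mapsto\xi(\tilde p)\in K(\tilde p)$ with $\xi(p)=x$. For $1\le i\le d$, define a linear map $D_i\colon\R^V\to\R^X/\Lambda$ by letting $D_iy$ be the class of the derivative of $\xi$ when the $i$th column of $p$ moves in the direction $y$. Every hollow stress of $(p,y)$ is a hollow stress of each of these perturbed configurations. So $\xi$ stays in $K(p,y)$ along the perturbation. By \eqref{eq:tight}, $D_iy\wedge\bar y=0$ for a dense set of vectors $y$, and hence for all $y$. The map $y\mapsto\bar y$ has rank at least $2$, so comparing $y$, $y'$ and $y+y'$ shows that there is a constant $c_i$ with $D_iy=c_i\bar y$ for all $y$.

Now fix $u\in X$, and let $\tau_t$ be the diagonal matrix that multiplies coordinate $u$ by $1+t$. The hollow stresses of $\tau_tp$ are the matrices $\tau_t^{-1}\Omega\tau_t^{-1}$, where $\Omega$ is a hollow stress of $p$. So $K(\tau_tp)=\tau_tK(p)$. The curve $\xi(\tau_tp)-\tau_tx$ lies in $K(\tau_tp)$ and vanishes at $t=0$, so its derivative at $0$ lies in $K(p)$. This says that
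\[
x_u\bar e_u=\sum_{i}p_{u,i}D_ie_u=\scp{c,p_u}\,\bar e_u,\qquad c=(c_1,\dots,c_d).
\]
Thus $x_u=\scp{c,p_u}$ for all $u\in X$. As $x\in K(p)$ was arbitrary, $\rho_d(X)\le d$, a contradiction.
\end{proof}

\begin{Def}
An \emph{$\ell$-block} of $G$ is a pair $(A,B)$ of disjoint sets of vertices, each of size greater than $\ell$, with the following property. For every motion $q$ of a generic configuration $p$ of $G[A\cup B]$ in $\R^\ell$, there is an $\ell\times\ell$ matrix $Q$ such that
\[
q_a=Qp_a\quad(a\in A),\qquad q_b=-Q^tp_b\quad(b\in B).
\]
We allow edges inside $A$ or inside $B$, and call them \emph{inner edges}. Their endpoints are \emph{inner neighbors} of each other.
\end{Def}

A block of a subgraph of $G$ is a block of $G$. We will also use the following observation.

\begin{Rem}\label{rem:absorb}
Let $q$ be a motion, and suppose that $q_a=Qp_a$ for at least $\ell$ neighbors $a$ of a vertex $v$. The equations of these edges force $q_v=-Q^tp_v$. In particular, a vertex outside an $\ell$-block that has at least $\ell$ neighbors in one part can be added to the other part.
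\end{Rem}

\begin{Thm}\label{thm:block}
Let $\ell\ge2$. Suppose that $G$ is $16\ell$-connected and that every edge of $G$ is stressed in dimension $2\ell$. Then $G$ has an $\ell$-block $(A,B)$ with $A\cup B=V$.
\end{Thm}

\begin{proof}
Fix a generic $p$ in $\R^\ell$, and let $\mathcal M$ be its space of motions. For a linear map $\beta\colon\mathcal M\to\R^{\ell\times\ell}$, put $\beta^*(q)=-\beta(q)^t$ and
\[
A_\beta=\{u\in V\colon q_u=\beta(q)p_u\text{ for all }q\in\mathcal M\}.
\]
It suffices to find $\beta$ with $A_\beta\cup A_{\beta^*}=V$. Indeed, if then $|A_{\beta^*}|<8\ell$, every vertex would have at least $\ell$ neighbors in $A_\beta$. It would lie in $A_{\beta^*}$ by Remark~\ref{rem:absorb}, which is absurd. So $|A_{\beta^*}|\ge 8\ell$, and likewise $|A_\beta|\ge8\ell$. We can therefore partition $V$ into $A\subset A_\beta$ and $B\subset A_{\beta^*}$, both of size greater than $\ell$. Suppose from now on that there is no such $\beta$.

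Call a vertex $v$ \emph{flat} if $\Gamma(v)\subset A_\beta$ for some $\beta$. This map is unique and we denote it by $\beta_v$. By Remark~\ref{rem:absorb}, $v\in A_{\beta_v^*}$. Let $\mathcal B$ be the finite set of all maps $\beta_v$ and $\beta_v^*$, for $v$ flat. Call $v$ \emph{tame} if it is flat and $\beta_v$ is the only $\beta\in\mathcal B$ with $v\in A_{\beta^*}$. Call all other vertices of $G$ \emph{wild}.

For $\beta\in\mathcal B$, the set $C_\beta=A_\beta\cup A_{\beta^*}$ contains at least $16\ell$ wild vertices. If it has no tame vertex, this holds because it contains the neighborhood of a vertex. Otherwise, every tame vertex of $C_\beta$ has all its neighbors in $C_\beta$. So the wild vertices of $C_\beta$ separate its tame vertices from the nonempty set $V\setminus C_\beta$, and the claim follows from connectivity. In particular, wild vertices exist; if $\mathcal B$ is empty, then all vertices are wild.

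We now enlarge $G$ to a graph $\hat G$. For each $\beta\in\mathcal B$, add a set $A'_\beta$ of $4\ell+2$ \emph{new} vertices. Join each vertex of $A'_\beta$ to every other vertex of $A_{\beta^*}\cup A'_{\beta^*}$. Extend $p$ to a generic configuration of $\hat G$. Every $q\in\mathcal M$ extends to a motion of $\hat G$ by setting $q_w=\beta(q)p_w$ for $w\in A'_\beta$. From here on, $\rho_d$ and $\hat\Gamma$ denote ranks and neighborhoods in $\hat G$.

Any $2\ell+1$ vertices of $A_\beta\cup A'_\beta$ are completely joined to any $2\ell+1$ other vertices of $A'_{\beta^*}$. Let $\mu$ and $\nu$ be the linear dependencies on two such sets in a generic configuration in $\R^{2\ell}$. Then $\mu\nu^t+\nu\mu^t$ is a hollow stress, and it is nonzero on all edges between the two sets. This has two consequences: every edge of $\hat G$ is stressed in dimension $2\ell$, and
\begin{equation}\label{eq:span}
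\rho_{2\ell}(A_\beta\cup A'_\beta)=2\ell .
\end{equation}

Let $v$ be wild. If $\rho_\ell(\hat\Gamma(v))=\ell$, then by Lemma~\ref{lem:basic}(a) each extended motion is a linear function of $p$ on $\hat\Gamma(v)$. Then $v$ is flat. Moreover, every $\beta\in\mathcal B$ with $v\in A_{\beta^*}$ equals $\beta_v$, because $A'_\beta\subset\hat\Gamma(v)$. So $v$ would be tame. Hence $\rho_\ell(\hat\Gamma(v))\ge\ell+1$, and $\ell$ applications of Lemma~\ref{lem:growth} give
\begin{equation}\label{eq:rich}
\rho_{2\ell}(\hat\Gamma(v))\ge3\ell+1\qquad\text{for every wild }v.
\end{equation}

Next, we order $\hat G$. Put the wild vertices in uniformly random order. For each pair $\{\beta,\beta^*\}\subset\mathcal B$, choose the notation so that $A_\beta$ contains a set $T_\beta$ of $8\ell$ wild vertices, fixed in advance. Directly after the $2\ell$th vertex of $T_\beta$, insert $A'_{\beta^*}$ and then, if $\beta\neq\beta^*$, insert $A'_\beta$. Put the tame vertices last. Every new or tame vertex has at least $2\ell$ earlier neighbors, so it satisfies $\rho_{2\ell}(\hat\Gamma^-(v))\ge2\ell$. We show that
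\begin{equation}\label{eq:gain}
\mathbb E\,\rho_{2\ell}(\hat\Gamma^-(v))>2\ell\qquad\text{for every wild }v.
\end{equation}
This contradicts Lemma~\ref{lem:basic}(b) and finishes the proof.

A tame neighbor $u$ of $v$ satisfies $v\in A_{\beta_u}$, so $A'_{\beta_u^*}\subset\hat\Gamma(v)$. By \eqref{eq:span}, $u$ lies in the $\rho_{2\ell}$-span of this set. Thus $\hat\Gamma(v)$ is spanned by its new and wild vertices.

Suppose first that $v$ has a new neighbor. Then it has at least $2\ell$ of them. Extend these to a basis of $\hat\Gamma(v)$ consisting of new and wild vertices. A wild vertex precedes $v$ with probability $1/2$. A new vertex precedes $v$ if at least $2\ell$ vertices of the corresponding set $T_\beta\setminus\{v\}$ do, which has probability at least $3/4$. By \eqref{eq:rich}, the expectation in \eqref{eq:gain} is at least $\frac34\cdot2\ell+\frac12(\ell+1)>2\ell$.

Otherwise, all neighbors of $v$ are wild, and there are at least $16\ell$ of them. Let $Y$ consist of the first $2\ell$ vertices of $\hat\Gamma(v)\cup\{v\}$. With probability at least $7/8$ we have $v\notin Y$. Condition on such a set $Y$, and extend it to a basis of $\hat\Gamma(v)$. Each of the at least $\ell+1$ additional vertices precedes $v$ with conditional probability $1/2$. So the expectation is at least $\frac78\bigl(2\ell+\frac12(\ell+1)\bigr)>2\ell$.
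\end{proof}

We use Theorem~\ref{thm:block} to find a block whose vertices keep most of their edges. The extremal choice below is in the spirit of Mader \cite{Mad} and of Penev, Thomass\'e and Trotignon \cite{PTT}, with an extra term that accounts for unstressed edges.

\begin{Prop}\label{prop:isolate}
Let $\ell\ge2$, let $G$ have minimum degree at least $\delta$, and let $M$ be an integer with $48\ell\le M\le\delta/2$. For a subgraph $H$ and a vertex $v$ of $H$, put
\[
\lambda_H(v)=\min\{M,\ \deg_Gv-\deg_Hv\}.
\]
There is a subgraph $H$, whose vertex set is the union of the two parts of an $\ell$-block, such that
\begin{enumerate}
\item[(a)] $H$ has minimum degree greater than $M$;
\item[(b)] $\sum_v\lambda_H(v)\le32\ell M+5\ell^2|H|/M$;
\item[(c)] at most $32\ell+|H|/400$ vertices have $\lambda_H(v)=M$, and $|H|>\delta-M$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $\Phi(H)=\sum_v\lambda_H(v)-2f_{2\ell}(H)$. Call $H$ \emph{admissible} if $|H|\ge48\ell$ and $\Phi(H)\le32\ell M$. The graph $G$ is admissible. Let $H$ be an admissible subgraph that is minimal under inclusion.

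A vertex with $\deg_Hv\le M$ has $\lambda_H(v)=M$, since $\delta\ge2M$. So if $|H|=48\ell$, then $\Phi(H)\ge48\ell(M-4\ell)>32\ell M$. Hence $|H|>48\ell$. Suppose that $v$ has degree $e\le M$ in $H$. Restricting motions to $H-v$ has a kernel of dimension $\max\{0,2\ell-e\}$, so
\[
\Phi(H-v)-\Phi(H)\le-M+e+2\max\{0,2\ell-e\}\le0 .
\]
This contradicts minimality and proves (a).

Deleting an edge that is not stressed in $H$ in dimension $2\ell$ raises $f_{2\ell}$ by $1$ and raises $\sum_v\lambda_H(v)$ by at most $2$. By minimality, there is no such edge.

Suppose that $H$ is not $16\ell$-connected. Then $H$ is the union of two proper induced subgraphs $H_1$ and $H_2$ that share fewer than $16\ell$ vertices. By (a), both have more than $M$ vertices. A motion of $H$ is determined by its two restrictions, so $f_{2\ell}(H)\le f_{2\ell}(H_1)+f_{2\ell}(H_2)$. The values of $\lambda$ change only at the shared vertices. Therefore
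\[
\Phi(H_1)+\Phi(H_2)\le\Phi(H)+2\cdot16\ell M\le64\ell M,
\]
and one of the $H_i$ is admissible, a contradiction. So Theorem~\ref{thm:block} applies to $H$.

In a uniformly random order of $H$, the number of earlier neighbors of $v$ is uniform on $\{0,\dots,\deg_Hv\}$. Since $\rho_{2\ell}(X)\ge\min\{2\ell,|X|\}$, Lemma~\ref{lem:basic}(b) gives
\[
2f_{2\ell}(H)\le\sum_v\frac{2\ell(2\ell+1)}{\deg_Hv+1}\le\frac{5\ell^2|H|}{M}.
\]
This proves (b). Dividing (b) by $M$ gives the first claim in (c). As $|H|>48\ell$, it follows that some vertex has $\lambda_H(v)<M$. Its degree in $H$ exceeds $\delta-M$.
\end{proof}

\section{Graphs of Bounded Maximum Likelihood Threshold}
Throughout this section, $k\ge2$ is an integer, and
\[
\ell=k+1,\qquad N=\binom{k+1}{2},\qquad r=\lfloor N/2\rfloor=\Bigl\lfloor\frac{k(k+1)}4\Bigr\rfloor .
\]

\begin{Thm}\label{thm:main}
Let $G$ be a graph with $\ml(G)\le k$.
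\begin{enumerate}
\item[(a)] Every subgraph of $G$ has a vertex of degree less than $r+96\ell$, and $\gcr(G)\le r+96\ell$.
\item[(b)] If $k\ge10^7$, then $\gcr(G)\le r$.
\end{enumerate}
For $k\ge3$, the graph $K_{r,r}$ has maximum likelihood threshold $k$ and generic completion rank $r$.
\end{Thm}

The last sentence follows from \eqref{eq:BS}, since $\binom k2<2r\le N$. The upper bounds need two more lemmas. The first shows that the blocks of $G$ are small and nearly bipartite.

\begin{Lem}\label{lem:small}
Let $\ml(G)\le k$ and let $(A,B)$ be an $\ell$-block of $G$. Put $C=A\cup B$ and $h=N-|C|$.
\begin{enumerate}
\item[(a)] We have $h\ge0$.
\item[(b)] If $k\ge40$, then fewer than $k$ vertices of $C$ have more than $20h/k$ inner neighbors.
\item[(c)] If $k\ge40$ and $|B|\le|A|$, then a vertex of $A$ with at most $20h/k$ inner neighbors has at most $r$ neighbors in $C$.
\end{enumerate}
\end{Lem}

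\begin{proof}
Let $p$ be a generic configuration of $G[C]$ in $\R^k$. By Proposition~\ref{prop:known}(b), there is a vector $x\in\R^C$ that is annihilated by all stresses of $p$, hollow or not, and is not in the column space of $p$. Let $y\in\R^C$ be generic over the field generated by the entries of $p$ and $x$. The matrix $xy^t+yx^t$ is orthogonal to all stresses. So by linear duality, there is a configuration $q$ in $\R^k$ with
\begin{equation}\label{eq:lift}
\scp{p_u,q_v}+\scp{q_u,p_v}+y_ux_v+x_uy_v=0
\end{equation}
whenever $uv$ is an edge or $u=v$. In particular, $(q,x)$ is a motion of the generic configuration $(p,y)$ in $\R^\ell$. It is therefore given by a matrix
\[
Q=\begin{pmatrix}Q_0&b\\ a^t&\theta\end{pmatrix}
\]
as in the definition of a block. The last coordinate reads $x_v=\scp{a,p_v}+\theta y_v$ on $A$ and $x_v=-\scp{b,p_v}-\theta y_v$ on $B$. Since $|A|\ge k+2$ and $y$ is generic, $\theta=0$. So $a$ and $b$ are determined by $x$ and do not depend on $y$. Moreover, $c=a+b$ is nonzero, because $x$ is not in the column space of $p$.

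Let $J$ consist of the inner edges and the loops $vv$ for $v\in C$. For $uv\in J$, equation \eqref{eq:lift} says that $(p_u,y_u)$ and $(p_v,y_v)$ are orthogonal for the form $Q+Q^t$. So there is a symmetric $k\times k$ matrix $S$ with
\begin{equation}\label{eq:quadric}
p_u^tSp_v=y_u\scp{c,p_v}+y_v\scp{c,p_u}\qquad\text{for all }uv\in J.
\end{equation}
The vectors $y$ for which such an $S$ exists form a linear space that contains a dense set. Hence $S$ exists for every $y$.

Call $v$ \emph{singular} if $\scp{c,p_v}=0$. There are at most $k-1$ singular vertices. To each $uv\in J$ attach the product $p_up_v$ in the $N$-dimensional space $\operatorname{Sym}^2\R^k$. Taking $y=e_w$ in \eqref{eq:quadric} gives the following criterion.
\begin{quote}
$(*)$ Let $wv\in J$. If $p_wp_v$ is a linear combination of products attached to elements of $J$ that do not contain $w$, then $v$ is singular.
\end{quote}

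Any $N$ of the squares $p_v^2$ span $\operatorname{Sym}^2\R^k$. So if $|C|>N$, every vertex is singular by $(*)$. This proves (a).

For (b), note first that a vertex $v$ with at least $k$ inner neighbors is singular. Indeed, if $w$ is one of them, then $p_w$ is a combination of $p_v$ and the vectors of $k-1$ other inner neighbors, and $(*)$ applies. Put $j=\lfloor20h/k\rfloor+1$, and suppose that $k$ vertices have at least $j$ inner neighbors each. They are not all singular, so $j<k$, and hence $h<k^2/20$. Choose a set $T$ of $t=\lfloor k/4\rfloor\ge k/5$ of these vertices, and choose $\lceil j/2\rceil\le k/2$ inner edges at each. The set $I$ of chosen edges satisfies $|I|\ge tj/4>h$. Let $Y$ be the set of their endpoints outside $T$. Then $|Y|\le k^2/8\le\binom{k-t+1}2$.

The products attached to $I$ and to the loops on $T\cup Y$ are linearly independent. To see this, regard a relation among them as an identity of symmetric tensors, and let $U$ be the span of the $p_u$ with $u\in T$. Reducing both factors modulo $U$ leaves at most $\binom{k-t+1}2$ generic squares in dimension $k-t$. So the coefficients of the loops on $Y$ vanish. Next, reduce only one factor modulo $U$. Each vertex of $T$ is joined by $I$ to at most $k/2\le k-t$ vertices of $Y$, so the coefficients of these edges vanish. The remaining products involve only the independent vectors $p_u$, $u\in T$, and are independent.

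On the other hand, $|I|+|C|>N$. So the products attached to $I$ and to all loops are dependent, and a relation must involve $p_w^2$ for some $w\in C\setminus(T\cup Y)$. Permuting the generic vectors gives such a relation for every $w$ in this set. All these vertices are singular by $(*)$. Their number is at least $N-k^2/20-k/4-k^2/8\ge k$, a contradiction.

Finally, a vertex as in (c) has at most $|B|+20h/k\le(N-h)/2+h/2=N/2$ neighbors in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that a subgraph $G'$ has minimum degree at least $\delta=r+96\ell$. Apply Proposition~\ref{prop:isolate} to $G'$ with $M=48\ell$. Let $H$ be the resulting subgraph and $(A,B)$ its block, with $|B|\le|A|$. Lemma~\ref{lem:small}(a) gives $48\ell<|H|\le N=k\ell/2$. So $k>96$, whence $r\ge24\ell$ and $|H|>\delta-M\ge72\ell$.

The number of vertices that have $\lambda_H(v)=M$ or more than $20h/k$ inner neighbors is less than $33\ell+|H|/400<|H|/2$. So some vertex of $A$ has neither property. By Lemma~\ref{lem:small}(c), its degree in $G'$ is less than $r+M<\delta$, a contradiction. The bound on $\gcr(G)$ follows from Proposition~\ref{prop:known}(a).
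\end{proof}

To remove the error term, we must show that the edges leaving a block carry no stress in dimension $r$. This is the purpose of the second lemma.

\begin{Lem}\label{lem:tensor}
Let $Z\subset V$, and let $s\ge\Delta\ge1$ be integers with $|Z|+2s\le r$. Let $P$ be a set of at most $(s-\Delta)\lfloor s/\Delta\rfloor$ ordered pairs of vertices outside $Z$, possibly with equal entries. Suppose that each vertex is the first entry of at most $\Delta$ pairs and the second entry of at most $\Delta$ pairs. Let $p$ be generic in $\R^r$, and let $U$ be the span of the $p_z$ with $z\in Z$. Then the tensors $p_u\otimes p_v$, $(u,v)\in P$, are linearly independent modulo $U\otimes\R^r+\R^r\otimes U$.
\end{Lem}

\begin{proof}
Among configurations in which the $p_z$ are independent, this is a Zariski open condition. So one example suffices. Write $\R^r=U\oplus\R^s\oplus\R^s\oplus\R^{r-|Z|-2s}$, let the $p_z$ be a basis of $U$, and put $p_v=(0,x_v,y_v,0)$ for $v\notin Z$. It is enough to make the tensors $x_u\otimes y_v$ independent.

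Distribute the vertices outside $Z$ among $\lfloor s/\Delta\rfloor$ classes so that each class supplies the first entries of at most $s$ pairs. This can be done greedily, because at every stage some class supplies at most $s-\Delta$ pairs. Assign independent $\Delta$-dimensional subspaces of $\R^s$ to the classes. Choose $x_u$ generic in the subspace of its class, and $y_v$ generic in $\R^s$. A relation splits into one relation for each class. At most $s$ vectors $y_v$ occur in such a relation, so it splits further into one relation for each $v$. The latter involves at most $\Delta$ generic vectors in a space of dimension $\Delta$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $\gcr(G)>r$. Let $\Omega\ne0$ be a stress of a generic configuration $p$ in $\R^r$. After passing to an induced subgraph, we may assume that every row of $\Omega$ is nonzero. Then $G$ has minimum degree at least $r\ge k^2/4$.

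Apply Proposition~\ref{prop:isolate} with $\delta=r$ and $M=1000\ell$. The resulting subgraph $H$ has $k^2/5\le|H|\le N$. Since $k\ge10^7$,
\begin{equation}\label{eq:loss}
\sum_v\lambda_H(v)\le32000\,\ell^2+\frac{\ell N}{200}\le\frac{k^3}{150}.
\end{equation}
Let $(A,B)$ be an $\ell$-block of $G$ for which $C=A\cup B$ contains the vertices of $H$ and is as large as possible. Assume that $|B|\le|A|$. By Remark~\ref{rem:absorb}, every vertex outside $C$ has at most $k$ neighbors in $A$ and at most $k$ in $B$. Put $h=N-|C|$ and $j=20h/k\le10\ell$.

Call a vertex of $H$ \emph{good} if $\lambda_H(v)\le k$ and it has at most $j$ inner neighbors in $C$. Since $k<M$, a good vertex lies on only $\lambda_H(v)\le k$ edges that are not in $H$. By \eqref{eq:loss} and Lemma~\ref{lem:small}(b), at most $k^2/150+k$ vertices of $H$ are not good. So a good vertex exists. Every good vertex has at least $r-k-j\ge k^2/5$ neighbors in $H$ that lie in the opposite part. Hence both parts contain good vertices, and both contain at least $r-k-j$ vertices of $H$. This gives
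\[
N-h\ge|H|\ge2(r-k-j)\ge N-1-2k-40h/k .
\]
It follows that $h\le3k$, that $j\le60$, and that $|C|-|H|\le 2k+1+2j\le3k$. So the set $Z$ of vertices of $C$ that are not good satisfies $|Z|\le k^2/150+4k\le k^2/100$.

Let $1_A$ and $1_B$ be the indicator functions of the two parts. The equation $\Omega p=0$ and the symmetry of $\Omega$ imply
\begin{equation}\label{eq:relation}
\sum_{u,v\in V}\bigl(1_A(u)-1_B(v)\bigr)\,\Omega_{uv}\;p_u\otimes p_v=0 .
\end{equation}
The edges between $A$ and $B$ do not contribute to this sum. Let $P$ be the set of pairs $(u,v)$ with $u,v\notin Z$ whose coefficient is nonzero. Every pair in $P$ is of one of four kinds:
\begin{itemize}
\item $u=v$ is good;
\item $uv$ is an inner edge between good vertices;
\item $u\in A$ is good and $v\notin C$ is a neighbor of $u$;
\item $v\in B$ is good and $u\notin C$ is a neighbor of $v$.
\end{itemize}
So each vertex occurs at most $\Delta=k+61$ times in each position, and \eqref{eq:loss} gives
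\[
|P|\le61N+k^3/150\le k^3/100 .
\]
Put $s=\lfloor k^2/9\rfloor$. Then $|Z|+2s\le k^2/4\le r$, and also $s-\Delta\ge k^2/10$ and $\lfloor s/\Delta\rfloor\ge k/10$. Thus Lemma~\ref{lem:tensor} applies, and \eqref{eq:relation} forces $P=\emptyset$.

Now let $a\in A$ be good. Since $P$ is empty, $\Omega_{aa}=0$ and $\Omega_{av}=0$ for all $v\notin C$. By Lemma~\ref{lem:small}(c), $a$ has at most $r$ neighbors in $C$. So row $a$ of $\Omega$ is a linear dependency among at most $r$ generic vectors in $\R^r$. This row must vanish, which is a contradiction.
\end{proof}

\begin{Cor}\label{cor:extremal}
If $\gcr(G)=m\ge10^{14}$, then $\ml(G)\ge\ml(K_{m,m})$.
\end{Cor}

\begin{proof}
Put $k=\ml(K_{m,m})-1$. By \eqref{eq:BS}, we have $k\ge10^7$ and $\binom{k+1}2<2m$. If $\ml(G)\le k$, then Theorem~\ref{thm:main}(b) gives $\gcr(G)<m$.
\end{proof}

\begin{Rem}
We used the hypothesis $\ml(G)\le k$ only through Proposition~\ref{prop:known}(b), that is, only to exclude globally rigid subgraphs. So the proof of Theorem~\ref{thm:main}(a) shows the following for $d\geq 1$. Every graph of minimum degree at least $\lfloor(d+1)(d+2)/4\rfloor+96(d+2)$ has a subgraph with at least $d+2$ vertices that is globally rigid in $\R^d$. By \eqref{eq:BS}, the leading term is optimal. This gives the sharp constant, for minimum degree, in the result of \cite{GJ,Vil} on globally rigid subgraphs.
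\end{Rem}

\subsection{Graphs Without Small Dense Subgraphs}
We finish by locating the source of a large gap between the two invariants.

\begin{Thm}\label{thm:dense}
Let $\ml(G)\le k$ and $\gcr(G)>96(k+1)$. Then $G$ has a subgraph with at most $\binom{k+1}2$ vertices and minimum degree at least $\gcr(G)/2$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:known}(a), $G$ has a subgraph of minimum degree at least $\delta=\gcr(G)-1\ge96\ell$. Apply Proposition~\ref{prop:isolate} to it with $M=\lfloor\delta/2\rfloor$. The resulting subgraph has minimum degree at least $M+1\ge\gcr(G)/2$. It has at most $N$ vertices by Lemma~\ref{lem:small}(a).
\end{proof}

\begin{Cor}\label{cor:c4}
If $G$ has no $4$-cycle, then $\gcr(G)\le96(\ml(G)+1)$. More generally, for fixed $s\ge2$, graphs with no subgraph $K_{s,s}$ satisfy $\gcr(G)=O(\ml(G)^{2-2/s})$.
\end{Cor}

\begin{proof}
If $\ml(G)=1$, then $G$ has no edges and $\gcr(G)=1$. So let $k=\ml(G)\ge2$. A graph of minimum degree $D$ without $4$-cycles has more than $D(D-1)$ vertices. For $D>48\ell$ this exceeds $N$, so the first claim follows from Theorem~\ref{thm:dense}. For the second, a graph with at most $N$ vertices and no $K_{s,s}$ has minimum degree $O(N^{1-1/s})$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}.
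\end{proof}

\end{document}
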